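\documentclass[10pt,reqno]{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand\bR{\mathbb{R}}
\newcommand\bE{\mathbb{E}}
\newcommand\bM{\mathbb{M}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cQ{\mathcal{Q}}

\begin{document}

\title[A short proof of the parabolic Littlewood-Paley inequality]
{A short proof of the parabolic Littlewood-Paley inequality for $\phi(-\Delta)$-type operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the parabolic Littlewood-Paley inequality of I.~Kim, K.-H.~Kim and P.~Kim for $\phi(-\Delta)$, where $\phi$ is a Bernstein function. One positive kernel, monotone in time, reduces the inequality to the classical one for the heat semigroup. The constant does not depend on the length of the time interval.
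\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with Bernstein functions of the Laplacian. By a Bernstein function we mean a map $\phi:(0,\infty)\to(0,\infty)$ given by
$$
\phi(\lambda)=b\lambda+\int_{(0,\infty)}(1-e^{-\lambda s})\,\mu(ds),
\qquad b\ge0,\quad \int_{(0,\infty)}(1\wedge s)\,\mu(ds)<\infty ,
$$
with $\mu$ a nonnegative measure. To each such $\phi$ corresponds a subordinator, that is, a nondecreasing L\'evy process $S$ with $S_0=0$ and
$$
\bE e^{-\lambda S_t}=e^{-t\phi(\lambda)}
$$
(see \cite[Chapter 5]{SSV}). Brownian motion run with the clock $S$ has generator $\phi(\Delta):=-\phi(-\Delta)$. We denote its semigroup by $T_t$, so that
$$
T_tg=\cF^{-1}\big(e^{-t\phi(|\xi|^2)}\cF g\big),\qquad
\phi(\Delta)^{1/2}g:=\cF^{-1}\big(\phi(|\xi|^2)^{1/2}\cF g\big).
$$
The sign convention for $\phi(\Delta)^{1/2}$ plays no role below.

Our purpose is to give a simple proof of the following result of I.~Kim, K.-H.~Kim and P.~Kim \cite[Theorem 1.1]{KKK}.

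\begin{thm}\label{main}
Let $H$ be a Hilbert space. Assume that the Bernstein function $\phi$ obeys, for some $a_1,a_2,a_3>0$, $0<\delta_1\le\delta_2<1$ and $0<\delta_3\le1$,
\begin{align*}
&{\bf (H1)}\qquad a_1\lambda^{\delta_1}\phi(t)\le\phi(\lambda t)\le a_2\lambda^{\delta_2}\phi(t) &&\text{if }\lambda,t\ge1,\\
&{\bf (H2)}\qquad \phi(\lambda t)\le a_3\lambda^{\delta_3}\phi(t) &&\text{if }0<\lambda,t\le1.
\end{align*}
Let $2\le p<\infty$. There is a constant $N=N(d,p,a_1,a_3,\delta_1,\delta_3)$ such that
\begin{equation}\label{LP}
\int_{\bR^d}\int_0^T\Big[\int_0^t|\phi(\Delta)^{1/2}T_{t-s}f(s,\cdot)(x)|_H^2\,ds\Big]^{p/2}dt\,dx
\le N\int_{\bR^d}\int_0^T|f(t,x)|_H^p\,dt\,dx
\end{equation}
whenever $T\in(0,\infty]$ and $f\in C_0^\infty(\bR^{d+1},H)$.
\end{thm}

In \cite{KKK} the time $T$ is finite and $N$ may also depend on $T$, $a_2$ and $\delta_2$. We never use the upper bound in {\bf (H1)}, so the proof applies to $\phi(\lambda)=\lambda$ as well.

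Inequality \eqref{LP} goes back to Krylov \cite{Kr}, who treated the Laplacian. The fractional Laplacian was handled in \cite{CL,KK1}. The proof in \cite{KKK} first bounds the transition density of $T_t$ and its fractional derivatives. It then estimates mean oscillations over cubes adapted to $\phi$ and applies the Fefferman-Stein theorem. A later proof \cite{KK2} goes through a stochastic H\"ormander condition, which has to be verified by kernel estimates.

There is also an operator-theoretic approach. Van Neerven, Veraar and Weis \cite{NVW} proved \eqref{LP} for operators with a bounded $H^\infty$-calculus of angle less than $\pi/2$, and $\phi(-\Delta)$ is such an operator for every Bernstein function \cite[Theorem 3.12]{KPR}. This route rests on a multiplier theorem, the square function estimates of the $H^\infty$-calculus, and $R$-boundedness. According to its abstract, the recent preprint \cite{New} uses a $T(1)$-theorem to show that stochastic maximal regularity is equivalent to an upper square function estimate for the generator. To obtain \eqref{LP} in that way one must still prove this estimate for $\phi(\Delta)$.

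The interest of \eqref{LP} comes from the equation
$$
du=\phi(\Delta)u\,dt+\sum_k f^k\,dw^k_t,\qquad u(0)=0,
$$
where $w^k$ are independent Wiener processes. With $H=\ell_2$, the expectation of the left side of \eqref{LP} controls $\bE\int_0^T\|\phi(\Delta)^{1/2}u(t)\|_p^p\,dt$. The resulting $L_p$-theory is developed in \cite[Section 6]{KKK}.

Our proof is based on the formula
$$
\phi(\Delta)^{1/2}T_t=\int_0^\infty k(t,r)\,\Delta^2e^{r\Delta}\,dr ,
$$
in which $k$ is \emph{nonnegative} and \emph{nonincreasing in $t$}. The two integrals of $k$ that we need can be read off from its Laplace transform. Positivity lets us replace $\phi(\Delta)$ by $\Delta$ with one use of the Cauchy-Schwarz inequality. Monotonicity lets us remove the convolution in time with the one-dimensional maximal function. Both steps are carried out at a fixed point $x$. What remains is the classical Littlewood-Paley inequality for the heat semigroup, whose short proof for $p\ge2$ we include. Apart from basic facts on Bernstein functions and It\^o's formula, we quote only the Hardy-Littlewood theorem on the line and the Burkholder-Davis-Gundy inequality. No estimate of the density of $T_t$, singular integral theory or $H^\infty$-calculus is needed.

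Several ingredients are borrowed. Writing functions of a generator as mixtures of its semigroup is Bochner's subordination, and the Cauchy-Schwarz step is a form of Schur's test. Dualizing against the one-sided maximal function in time is an idea from \cite[Section 3]{NVW}, the closest earlier work. The martingale proof of the classical inequality is Meyer's method \cite{Me}; see also \cite{BBL}. Our contribution is the kernel $k$, which deals with the nonlocal operator and the time convolution together.

The kernel is constructed in Section \ref{s:kernel}. Section \ref{s:heat} contains two estimates involving the heat semigroup, and Theorem \ref{main} is proved in Section \ref{s:proof}. Section \ref{s:app}, which is not needed for Theorem \ref{main}, applies the argument to arbitrary Bernstein functions.

We close with our conventions. The letter $N$ stands for constants that may vary, with their dependence shown in parentheses. We write $a\wedge b=\min\{a,b\}$ and $a^+=\max\{a,0\}$. The Fourier transform in $x$ is $\cF$, taken in the complexification of $H$ if necessary, and $\|g\|_p^p=\int_{\bR^d}|g|_H^p\,dx$. Since $f$ has compact range, $H$ may be assumed separable. Nonnegative integrands are rearranged by Tonelli's theorem without comment.

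\section{Bernstein functions and subordinators}\label{s:kernel}

In this section $\phi$ is a Bernstein function satisfying {\bf (H2)} and the lower bound in {\bf (H1)}; the value $\delta_1=1$ is allowed. Put
$$
\delta:=\delta_1\wedge\delta_3,\qquad c:=a_1/a_3,\qquad K:=\frac{4}{\delta\sqrt c}.
$$
The scaling conditions enter the proof only through the next lemma.

\begin{lemma}\label{l:scaling}
For every $t>0$,
$$
\int_0^\infty\phi(\lambda)^{1/2}e^{-t\phi(\lambda)}\,\frac{d\lambda}{\lambda}\le Kt^{-1/2}.
$$
\end{lemma}

\begin{proof}
Taking $\lambda=1$ in {\bf (H1)} and {\bf (H2)} shows that $a_1\le1\le a_3$. Hence
$$
\phi(v)/\phi(u)\ge c\,(v/u)^{\delta},\qquad 0<u\le v.
$$
Indeed, this follows from {\bf (H1)} if $u\ge1$, from {\bf (H2)} if $v\le1$, and from the two together if $u<1<v$. In particular the continuous function $\phi$ maps onto $(0,\infty)$, and we can choose $\lambda_0$ with $t\phi(\lambda_0)=1$. Using $y^{1/2}e^{-y}\le y^{1/2}\wedge y^{-1/2}$ with $y=t\phi(\lambda)=\phi(\lambda)/\phi(\lambda_0)$, we get
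$$
(t\phi(\lambda))^{1/2}e^{-t\phi(\lambda)}\le c^{-1/2}\Big(\frac{\lambda}{\lambda_0}\wedge\frac{\lambda_0}{\lambda}\Big)^{\delta/2}.
$$
The integral of the right side against $d\lambda/\lambda$ equals $K$.
\end{proof}

A composition of Bernstein functions is a Bernstein function \cite[Corollary 3.7]{SSV}, so $\phi^{1/2}$ is one. It has no linear term, because $\phi(\lambda)=O(\lambda)$ at infinity. Thus
$$
\phi(\lambda)^{1/2}=\int_{(0,\infty)}(1-e^{-\lambda s})\,\nu(ds)
$$
for a measure $\nu$ that integrates $1\wedge s$. With $S$ the subordinator of $\phi$, define
$$
m(r):=\int_{(0,\infty)}(r^+\wedge s)\,\nu(ds)\quad(r\in\bR),\qquad
k(t,r):=\bE\,m(r-S_t)\quad(t,r>0).
$$

\begin{lemma}\label{l:kernel}
The function $k$ is nonnegative and nonincreasing in $t$. For all $t,r,\lambda>0$,
\begin{align}
\int_0^\infty k(t,r)\,\lambda^2e^{-\lambda r}\,dr&=\phi(\lambda)^{1/2}e^{-t\phi(\lambda)},\label{k1}\\
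\int_0^\infty k(t,r)\,r^{-2}\,dr&\le Kt^{-1/2},\label{k2}\\
\int_0^\infty k(t,r)\,t^{-1/2}\,dt&=\sqrt\pi\,r.\label{k3}
\end{align}
\end{lemma}

\begin{proof}
The function $m$ is continuous and nondecreasing, and it vanishes on $(-\infty,0]$. The paths of $S$ are nondecreasing and right-continuous. So $k$ is a nonnegative Borel function, nonincreasing in $t$ and nondecreasing in $r$.

Since $\int_0^\infty(r\wedge s)\lambda^2e^{-\lambda r}dr=1-e^{-\lambda s}$, we have $\int_0^\infty m(r)\lambda^2e^{-\lambda r}dr=\phi(\lambda)^{1/2}$. Replacing $m(r)$ by $m(r-S_t)$ multiplies this integral by $e^{-\lambda S_t}$. Taking expectations gives \eqref{k1}.

Divide \eqref{k1} by $\lambda$ and integrate in $\lambda$. As $\int_0^\infty\lambda e^{-\lambda r}d\lambda=r^{-2}$, Lemma \ref{l:scaling} gives \eqref{k2}.

Finally, by \eqref{k1} the left side of \eqref{k3}, as a function of $r$, has Laplace transform
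$$
\lambda^{-2}\int_0^\infty t^{-1/2}\phi(\lambda)^{1/2}e^{-t\phi(\lambda)}\,dt=\sqrt\pi\,\lambda^{-2}.
$$
This is the Laplace transform of $\sqrt\pi\,r$. Hence \eqref{k3} holds for almost every $r$, and then for every $r$ by monotonicity in $r$.
\end{proof}

\section{Upper bounds involving the heat semigroup}\label{s:heat}

Let $q_r(y)=(4\pi r)^{-d/2}e^{-|y|^2/(4r)}$ and $P_rg=e^{r\Delta}g=q_r*g$. For $g\in C_0^\infty(\bR^d,H)$ denote
$$
Q_rg:=r^2\Delta^2P_rg,\qquad
\cQ g(x):=\Big[\int_0^\infty|Q_rg(x)|_H^2\,\frac{dr}{r}\Big]^{1/2}.
$$
Also set
$$
w_r(t):=\frac{k(t,r)}{r\sqrt{\pi t}}.
$$
By Lemma \ref{l:kernel}, each $w_r$ is a \emph{nonincreasing probability density} on $(0,\infty)$.

\begin{lemma}\label{l:pointwise}
For all $g\in C_0^\infty(\bR^d,H)$, $t>0$ and $x\in\bR^d$,
$$
|\phi(\Delta)^{1/2}T_tg(x)|_H^2\le\sqrt\pi\,K\int_0^\infty w_r(t)\,|Q_rg(x)|_H^2\,\frac{dr}{r}.
$$
\end{lemma}

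\begin{proof}
Put $\lambda=|\xi|^2$ in \eqref{k1}, multiply by $\cF g(\xi)$ and invert the Fourier transform. Fubini's theorem applies because $k\ge0$, the right side of \eqref{k1} is bounded in $\lambda$, and $\cF g$ is integrable. We obtain
$$
\phi(\Delta)^{1/2}T_tg(x)=\int_0^\infty Q_rg(x)\,k(t,r)\,r^{-2}\,dr .
$$
The Cauchy-Schwarz inequality for the measure $k(t,r)r^{-2}dr$ and \eqref{k2} give
$$
|\phi(\Delta)^{1/2}T_tg(x)|_H^2\le Kt^{-1/2}\int_0^\infty|Q_rg(x)|_H^2\,k(t,r)\,r^{-2}\,dr,
$$
which is the claim.
\end{proof}

The next lemma is the classical Littlewood-Paley inequality (cf.\ \cite{St70}). It involves neither $\phi$ nor a time-dependent function. We derive it from the following form of the Burkholder-Davis-Gundy and Doob inequalities (see \cite{MR}). If $(M_t)_{0\le t\le R}$ is a bounded continuous martingale in a separable Hilbert space, with scalar quadratic variation $\langle M\rangle$, then for $p\ge2$
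\begin{equation}\label{BDG}
\bE\langle M\rangle_R^{p/2}\le N(p)\,\bE|M_R|_H^p .
\end{equation}

\begin{lemma}\label{l:classical}
If $2\le p<\infty$ and $g\in C_0^\infty(\bR^d,H)$, then $\|\cQ g\|_p\le N(d,p)\|g\|_p$.
\end{lemma}

\begin{proof}
Write $F_r:=\sum_{i=1}^d|D_iP_rg|_H^2$, where $D_i=\partial/\partial x^i$. Let $W$ be a Brownian motion with generator $\Delta$ and $W_0=0$, and fix $R>0$. By It\^o's formula, $M_t:=P_{R-t}g(x+W_t)$ is a bounded continuous martingale with
$$
M_R=g(x+W_R),\qquad \langle M\rangle_R=2\int_0^RF_r(x+W_{R-r})\,dr .
$$
Apply \eqref{BDG}, integrate in $x$, and for each path replace $x$ by $x-W_R$. This gives
$$
\int_{\bR^d}\bE\Big[\int_0^RF_r(x+W_{R-r}-W_R)\,dr\Big]^{p/2}dx\le N(p)\|g\|_p^p .
$$
The increment $W_{R-r}-W_R$ has density $q_r$. Since $p\ge2$, Jensen's inequality moves $\bE$ inside the bracket. Letting $R\to\infty$, we get
\begin{equation}\label{star}
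\int_{\bR^d}\Big[\int_0^\infty P_rF_r(x)\,dr\Big]^{p/2}dx\le N(p)\|g\|_p^p .
\end{equation}
Next, $\Delta^2P_{2r}g=\sum_i(D_i\Delta q_r)*(D_iP_rg)$. By the Cauchy-Schwarz inequality and scaling,
$$
|\Delta^2P_{2r}g|_H^2\le\Big(\int_{\bR^d}\frac{|\nabla\Delta q_r|^2}{q_r}\,dy\Big)P_rF_r=N(d)\,r^{-3}P_rF_r .
$$
The integral is finite because $\nabla\Delta q_r/q_r$ is a polynomial in $y$. Therefore
$$
(\cQ g)^2=16\int_0^\infty r^3|\Delta^2P_{2r}g|_H^2\,dr\le N(d)\int_0^\infty P_rF_r\,dr,
$$
and the lemma follows from \eqref{star}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:proof}

For $f\in C_0^\infty(\bR^{d+1},H)$ denote
$$
\cG f(t,x):=\Big[\int_0^t|\phi(\Delta)^{1/2}T_{t-s}f(s,\cdot)(x)|_H^2\,ds\Big]^{1/2}.
$$
We write $Q_rf(s,x)$ and $\cQ f(s,x)$ for $Q_r$ and $\cQ$ applied to $f(s,\cdot)$.

For a measurable function $h\ge0$ on $\bR$ let
$$
\bM h(s):=\sup_{\rho>0}\frac1\rho\int_0^{\rho}h(s+\tau)\,d\tau .
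$$
The Hardy-Littlewood theorem \cite[Chapter I]{St93} states that $\bM$ is bounded on $L_q(\bR)$ for $1<q\le\infty$. If $w$ is a nonincreasing probability density on $(0,\infty)$, then each set $\{w>y\}$, $y>0$, is empty or a bounded interval with left endpoint $0$. Hence
\begin{equation}\label{max}
\int_0^\infty w(\tau)h(s+\tau)\,d\tau=\int_0^\infty\int_{\{w>y\}}h(s+\tau)\,d\tau\,dy
\le\bM h(s)\int_0^\infty|\{w>y\}|\,dy=\bM h(s).
\end{equation}

\begin{lemma}\label{l:time}
For every $2\le p<\infty$, $T\in(0,\infty]$ and $x\in\bR^d$,
$$
\int_0^T\cG f(t,x)^p\,dt\le N(p)K^{p/2}\int_0^T\cQ f(s,x)^p\,ds .
$$
\end{lemma}

\begin{proof}
Let $q\in(1,\infty]$ be the exponent conjugate to $p/2$. Take $h\ge0$ vanishing outside $(0,T)$ with $\|h\|_{L_q(\bR)}\le1$. Apply Lemma \ref{l:pointwise} to $g=f(s,\cdot)$ at time $\tau=t-s$, and then use \eqref{max} and H\"older's inequality:
\begin{align*}
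\int_0^T\cG f(t,x)^2h(t)\,dt
&\le\sqrt\pi K\int_0^T\int_0^\infty|Q_rf(s,x)|_H^2\Big(\int_0^\infty w_r(\tau)h(s+\tau)\,d\tau\Big)\frac{dr}{r}\,ds\\
&\le\sqrt\pi K\int_0^T\cQ f(s,x)^2\,\bM h(s)\,ds\\
&\le N(p)K\Big(\int_0^T\cQ f(s,x)^p\,ds\Big)^{2/p}.
\end{align*}
The supremum of the left side over all such $h$ is $\big(\int_0^T\cG f(t,x)^pdt\big)^{2/p}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Integrate the inequality of Lemma \ref{l:time} in $x$, and apply Lemma \ref{l:classical} to $f(s,\cdot)$ for each $s$:
$$
\int_{\bR^d}\int_0^T(\cG f)^p\,dt\,dx\le N(p)K^{p/2}\int_0^T\|\cQ f(s,\cdot)\|_p^p\,ds
\le N(d,p)K^{p/2}\int_0^T\|f(s,\cdot)\|_p^p\,ds .
$$
Since $K$ depends only on $a_1,a_3,\delta_1,\delta_3$, this is \eqref{LP}.
\end{proof}

\section{An application to general Bernstein functions}\label{s:app}

The same argument removes {\bf (H1)} and {\bf (H2)} altogether if Lemma \ref{l:classical} is replaced by a deeper theorem of Stein \cite[Chapter IV]{St70}. Let $(T_r)$ be a semigroup of positive operators with $T_r1=1$, contractive on every $L_p$, and self-adjoint and strongly continuous on $L_2$. Stein's theorem says that for $1<p<\infty$ and scalar $g$,
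\begin{equation}\label{stein}
\|\widetilde\cQ g\|_p\le N(p)\|g\|_p,\qquad\text{where}\quad
\widetilde\cQ g:=\Big[\int_0^\infty|r^2\partial_r^2T_rg|^2\,\frac{dr}{r}\Big]^{1/2}.
\end{equation}
Our semigroup acts by convolution with symmetric probability measures, so it qualifies. That \eqref{LP} holds without scaling conditions is already known from \cite{NVW,KPR}.

\begin{corollary}
For every Bernstein function $\phi$ and $2\le p<\infty$, inequality \eqref{LP} holds with $N=N(p)$.
\end{corollary}

\begin{proof}
Use the kernel of Lemma \ref{l:kernel} for the Bernstein function $\lambda\mapsto\lambda$. It is $k(t,r)=2\sqrt{(r-t)^+/\pi}$, and we may take $K=4$. Evaluating \eqref{k1} for this kernel at $\lambda=\phi(|\xi|^2)$ gives
$$
\phi(\Delta)^{1/2}T_tg=\int_0^\infty(r^2\partial_r^2T_rg)\,k(t,r)\,r^{-2}\,dr .
$$
So Lemmas \ref{l:pointwise} and \ref{l:time} hold, with the same proofs, for $r^2\partial_r^2T_r$ and $\widetilde\cQ$ in place of $Q_r$ and $\cQ$.

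It remains to extend \eqref{stein} to $H$-valued $g$, which is done by the usual Gaussian randomization. Regard $H$ as a real Hilbert space. By monotone convergence we may assume that $g$ has finitely many nonzero coordinates $g_j$ in an orthonormal basis. Put $g^\gamma=\sum_j\gamma_jg_j$, where $\gamma_j$ are independent standard Gaussian variables. Then $(\widetilde\cQ g)^2=\bE(\widetilde\cQ g^\gamma)^2$, so Jensen's inequality and \eqref{stein} yield
$$
\|\widetilde\cQ g\|_p^p\le\bE\|\widetilde\cQ g^\gamma\|_p^p\le N(p)\,\bE\|g^\gamma\|_p^p=N(p)\,\bE|\gamma_1|^p\,\|g\|_p^p .
$$
We conclude as in the proof of Theorem \ref{main}.
\end{proof}

\end{document}
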